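\documentclass[a4paper,10pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{geometry}
\usepackage{tikz}

\newcommand\R{{\mathbb R}}
\newcommand\G{\mathcal G}
\newcommand\BB{\mathcal B}
\newcommand\HH{\mathcal H}
\newcommand\KK{\mathcal K}
\newcommand\NL{{\mathcal N}_\lambda}
\newcommand\SL{{\mathcal S}_\lambda}
\newcommand\vv{\textsc{v}}
\newcommand\ww{\textsc{w}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{On ground states and least action solutions for nonlinear Schr\"odinger equations on metric graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The action of the nonlinear Schr\"odinger equation on a metric graph can be minimized over the Nehari manifold or over the set of nonzero solutions. De Coster, Dovetta, Galant and Serra proved that each of the four conceivable relations between these two problems is realized by some graph. We give a short proof of their theorem. The two difficult cases come from a single construction, a half-line followed by a chain of bundles of parallel edges, on which one elementary Sobolev inequality controls all solutions at once. The argument also shows that the gap between the two levels can be any nonnegative number, with neither level attained.
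\end{abstract}

\section{Introduction}

Standing waves of nonlinear Schr\"odinger equations on metric graphs are the subject of an extensive literature, for which we refer to the review \cite{KNP}. On noncompact graphs the natural minimization problems often have no solution (see e.g. \cite{AST1,DDGST}), and it then matters which problem is used to define a {\em ground state}.

Given a metric graph $\G$ and numbers $p>2$, $\lambda>0$, we look for real functions $u\in H^1(\G)$, that is, continuous functions with $u,u'\in L^2(\G)$, such that
\begin{equation}
\label{NLS}
\begin{cases}
u''+|u|^{p-2}u=\lambda u & \text{on each edge of $\G$},\\[1ex]
\displaystyle\sum_{e\succ \vv}\frac{du}{dx_e}(\vv)=0 & \text{at each vertex $\vv$ of $\G$}.
\end{cases}
\end{equation}
The second line is the Kirchhoff condition: the derivatives of $u$ in the directions leaving $\vv$ add up to zero. The action and the Nehari manifold of \eqref{NLS} are
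\[
J_\lambda(u):=\int_\G\Big(\frac12|u'|^2+\frac\lambda2u^2-\frac1p|u|^p\Big)dx,
\qquad
\NL(\G):=\{u\in H^1(\G)\setminus\{0\}\mid J_\lambda'(u)u=0\}.
\]
Writing $\SL(\G)$ for the set of nonzero solutions of \eqref{NLS}, of any sign, we have two levels
\[
c_\lambda(\G):=\inf_{\NL(\G)}J_\lambda,\qquad \sigma_\lambda(\G):=\inf_{\SL(\G)}J_\lambda .
\]
We use the terminology of \cite{DDGS}.

\begin{definition}
A minimizer for $c_\lambda(\G)$ is called an {\em action ground state}, and a minimizer for $\sigma_\lambda(\G)$ a {\em least action solution}.
\end{definition}

It is standard that $\SL(\G)\subset\NL(\G)$ and that action ground states solve \eqref{NLS}. Hence $c_\lambda(\G)\le\sigma_\lambda(\G)$, and each graph falls into one of four cases:
\begin{itemize}
\item[A1)] $c_\lambda(\G)=\sigma_\lambda(\G)$, and both infima are attained;
\item[A2)] $c_\lambda(\G)=\sigma_\lambda(\G)$, and neither infimum is attained;
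\item[B1)] $c_\lambda(\G)<\sigma_\lambda(\G)$, and only $\sigma_\lambda(\G)$ is attained;
\item[B2)] $c_\lambda(\G)<\sigma_\lambda(\G)$, and neither infimum is attained.
\end{itemize}
Our purpose is to give a simpler proof of the main result of \cite{DDGS}.

\begin{theorem}[De Coster, Dovetta, Galant, Serra]
\label{main}
Let $p>2$ and $\lambda>0$. Each of the cases A1, A2, B1, B2 occurs on some metric graph.
\end{theorem}

All four of our examples belong to the class $\bf G$ used in \cite{DDGS} (Definition \ref{classG}) and have $\sigma_\lambda(\G)<\infty$. Cases A1 and B1 are easy. For the former we take a half-line and for the latter, as in \cite{DDGS}, a star graph.

The substance of the theorem lies in A2 and B2, for which the original proof is the only one we know of. It first minimizes the action among the functions of $\NL(\G)$ that reach their maximum on a given long edge, and shows by refined rearrangement estimates that the minimizer is a solution. This settles A2. For B2 it introduces another graph, with infinitely many half-lines. The solutions are divided into three classes according to the position of their maximum, each class is estimated separately, and the graph is compared with a periodic one.

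Here both cases follow from one statement, Theorem \ref{gap}. Let $s_\lambda:=c_\lambda(\R)$. For {\em every} real $\sigma\ge s_\lambda$ we construct a graph with a single half-line such that
\[
c_\lambda(\G)=s_\lambda,\qquad\sigma_\lambda(\G)=\sigma,\qquad\text{and neither level is attained.}
\]
The idea is that two vertices joined by many parallel edges behave almost like Dirichlet endpoints. A chain of such bundles therefore satisfies a Sobolev inequality whose constant we may choose, and which has room for an extra boundary term at the first vertex. A half-line attached there brings $c_\lambda$ down to $s_\lambda$. On a solution, however, the half-line acts only through a boundary term, and the inequality absorbs it. The half-line and the far end of the chain are thus the two distinct problems at infinity that \cite{DDGS} identifies as the mechanism behind B2. No rearrangement, case distinction among solutions or comparison graph is needed.

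To produce solutions with action close to $\sigma$, we impose an auxiliary constraint and check that it is inactive. On graphs this strategy is due to Adami, Serra and Tilli \cite{ASTbound}, and it is also the one followed in \cite{DDGS}. Instead of the position of the maximum, we constrain the share of the $L^p$ norm lying outside a given subgraph. Constraints of this type are familiar for singularly perturbed domains (see e.g. \cite{By}), and our compactness step is the usual subadditivity argument \cite{BL,Li}. Chains of bundles are known as {\em pumpkin chains} in spectral theory, where they serve to build graphs with a large spectral gap \cite{KKMM}.

Two differences with \cite{DDGS} should be mentioned, although neither concerns the statement of Theorem \ref{main}. The vertex degrees in our chains are finite, as the class $\bf G$ requires, but we have no uniform bound on them, whereas each graph constructed in \cite{DDGS} has bounded degrees. Also, we do not address the general multiplicity theorem of that paper, or its remarks on solutions of prescribed mass.

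\smallskip
Section \ref{sec:prel} collects some elementary facts, Section \ref{sec:ex} contains the existence result, and Theorem \ref{main} is proved in Section \ref{sec:proof}.

\smallskip
\noindent\textbf{Notation.} The numbers $p$ and $\lambda$ are fixed, and $\kappa:=\frac12-\frac1p$, $\theta:=\frac p{p-2}$. If $\KK$ is an interval or a union of edges, we set $\|u\|_{q,\KK}:=\|u\|_{L^q(\KK)}$ and
\[
Q(u,\KK):=\int_\KK\big(|u'|^2+\lambda u^2\big)dx,\qquad
S(\KK):=\inf_{u\in H^1(\KK)\setminus\{0\}}\frac{Q(u,\KK)}{\|u\|_{p,\KK}^2}.
\]
We write $\|u\|_q$ and $Q(u)$ when $\KK$ is the whole domain of $u$.

\section{Preliminaries}
\label{sec:prel}

\begin{definition}
\label{classG}
A connected metric graph with at most countably many edges belongs to $\bf G$ if it has a half-line, its vertex degrees are finite and different from $2$, and its edge lengths have a positive lower bound.
\end{definition}

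Let $\G\in\bf G$. Bounded subsets of $\G$ meet finitely many edges, so a cut-off argument shows that compactly supported functions are dense in $H^1(\G)$. Integration by parts then identifies the solutions of \eqref{NLS} with the critical points of $J_\lambda$. On $\NL(\G)$ we have
\begin{equation}
\label{nehari}
Q(u)=\|u\|_p^p,\qquad J_\lambda(u)=\kappa\|u\|_p^p .
\end{equation}
Each $u\neq0$ has exactly one positive multiple in $\NL(\G)$, whose action is $\kappa\big(Q(u)/\|u\|_p^2\big)^\theta$. Since any compactly supported function on $\R$ can be placed on a half-line of $\G$, this gives
\begin{equation}
\label{cS}
c_\lambda(\G)=\kappa S(\G)^\theta\le\kappa S(\R)^\theta=s_\lambda .
\end{equation}

We record three inequalities. If $\KK$ is the union of finitely or countably many subgraphs $\KK_i$, then, as $2/p<1$,
\begin{equation}
\label{subadd}
\|u\|_{p,\KK}^2\le\sum_i\|u\|_{p,\KK_i}^2 .
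\end{equation}
On an edge $e$ of length at least $a$, comparing $u^2$ with its mean over an interval of length $a$ gives
\begin{equation}
\label{sup}
\|u\|_{\infty,e}^2\le\frac1a\|u\|_{2,e}^2+2\|u\|_{2,e}\|u'\|_{2,e}\le C_a\,Q(u,e),\qquad C_a:=\frac1{a\lambda}+\frac1{\sqrt\lambda}.
\end{equation}
Combining this with $\|u\|_p^p\le\|u\|_\infty^{p-2}\|u\|_2^2$, we find $\gamma_a>0$, depending only on $a$, $p$ and $\lambda$, such that
\begin{equation}
\label{sob}
\gamma_a\|u\|_{p,\KK}^2\le Q(u,\KK)\qquad\text{for every union $\KK$ of edges of length at least $a$.}
\end{equation}
In particular $S(\R)>0$.

If $u\in H^1(\R^+)$ solves $u''+|u|^{p-2}u=\lambda u$, then
\begin{equation}
\label{first}
|u'|^2=\lambda u^2-\frac2p|u|^p\qquad\text{on }[0,+\infty),
\end{equation}
because the difference of the two sides is constant and integrable.

We quote two classical results. The Brezis--Lieb Lemma \cite{BL} states that if $(u_n)_n$ is bounded in $L^p$ and $u_n\to u$ almost everywhere, then $\|u_n\|_p^p=\|u\|_p^p+\|u_n-u\|_p^p+o(1)$. The second result, needed only for A1 and B1, is that $s_\lambda=c_\lambda(\R)$ is attained by a positive even solution $\phi_\lambda$, the soliton (see e.g. \cite{LC}).

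Finally, we introduce the Sobolev constant of an interval with Dirichlet conditions,
\[
D(a):=\inf_{u\in H^1_0(0,a)\setminus\{0\}}\frac{Q(u)}{\|u\|_p^2},\qquad a>0 .
\]

\begin{lemma}
\label{lemD}
The function $D$ is nonincreasing and takes every value in $(S(\R),+\infty)$.
\end{lemma}

\begin{proof}
For $a<b$, extension by zero and the dilation $u\mapsto u(b\,\cdot/a)$ give
\[
D(b)\le D(a)\le(b/a)^{1+2/p}D(b),
\]
so $D$ is nonincreasing and continuous. By the density of compactly supported functions, $D(a)\to S(\R)$ as $a\to\infty$. On $H^1_0(0,a)$ we have $\|u\|_p^2\le a^{2/p}\|u\|_\infty^2\le a^{1+2/p}\|u'\|_2^2$, so $D(a)\to+\infty$ as $a\to0$.
\end{proof}

\section{A local existence result}
\label{sec:ex}

If a subgraph $\BB$ contains an edge of length $a$, then $S(\BB)\le D(a)$. We show that a solution exists as soon as this inequality is close to an equality.

\begin{theorem}
\label{exist}
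For every $a_0>0$ there is $\delta>0$, depending only on $a_0$, $p$ and $\lambda$, with the following property. Let $\G\in\bf G$ have no edge shorter than $a_0$, and let $\BB$ be a finite union of bounded edges of $\G$, one of which has length $a$. If
\begin{equation}
\label{pinch}
D(a)<(1+\delta)S(\BB),
\end{equation}
then \eqref{NLS} has a positive solution with action at most $\kappa D(a)^\theta$.
\end{theorem}

\begin{proof}
Let $\gamma:=\gamma_{a_0}$. As $2/p<1$, we can fix $\delta\in(0,1)$ such that $\gamma t^{2/p}\ge2D(a_0)t$ for $t\in[0,\delta]$. Since $(1-t)^{2/p}\ge1-t$, it follows that
\begin{equation}
\label{split}
A(1-t)^{2/p}+\gamma t^{2/p}\ge(1+t)A\qquad\text{for }0\le t\le\delta,\quad0\le A\le D(a_0).
\end{equation}
Set
\[
Y:=\big\{u\in H^1(\G)\mid\|u\|_p=1,\ \|u\|_{p,\BB}^p\ge1-\delta\big\},\qquad\mu:=\inf_YQ\ge\gamma>0 .
\]
Testing with functions supported in the edge of length $a$, we see that both $\mu$ and $S(\BB)$ are at most $D(a)\le D(a_0)$. Either of them may therefore be taken as $A$ in \eqref{split}.

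We first show that $\mu$ is attained. Take a minimizing sequence of nonnegative functions $u_n\in Y$. Along a subsequence, $u_n\to u\ge0$ weakly in $H^1(\G)$ and uniformly on compact sets. Hence $1-\delta\le\|u\|_{p,\BB}^p\le\|u\|_p^p\le1$, so that $t:=1-\|u\|_p^p\in[0,\delta]$ and $u/\|u\|_p\in Y$. Weak convergence gives $Q(u_n)=Q(u)+Q(u_n-u)+o(1)$, and the Brezis--Lieb Lemma gives $\|u_n-u\|_p^p\to t$. By \eqref{sob} and \eqref{split},
\[
\mu=Q(u)+\lim_nQ(u_n-u)\ge\mu(1-t)^{2/p}+\gamma t^{2/p}\ge(1+t)\mu .
\]
Thus $t=0$, $u\in Y$ and $Q(u)=\mu$.

Next, $\|u\|_{p,\BB}^p>1-\delta$. Indeed, in case of equality, \eqref{sob}, \eqref{split} and \eqref{pinch} would give
\[
\mu=Q(u,\BB)+Q(u,\G\setminus\BB)\ge S(\BB)(1-\delta)^{2/p}+\gamma\delta^{2/p}\ge(1+\delta)S(\BB)>D(a)\ge\mu .
\]

So $u$ is a local minimizer of $Q$ under the sole constraint $\|u\|_p=1$. By the Lagrange multiplier rule, $\int_\G(u'\varphi'+\lambda u\varphi)\,dx=\mu\int_\G u^{p-1}\varphi\,dx$ for all $\varphi\in H^1(\G)$, the multiplier being found by taking $\varphi=u$. Therefore $w:=\mu^{1/(p-2)}u$ solves \eqref{NLS}, and $J_\lambda(w)=\kappa\mu^\theta\le\kappa D(a)^\theta$.

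At a zero of $w$ the outgoing derivatives are nonnegative and add up to zero. They all vanish, and $w\equiv0$ nearby by uniqueness for the Cauchy problem. As $\G$ is connected and $w\not\equiv0$, we conclude that $w>0$.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{sec:proof}

We begin with the two easy cases, and then treat the other two together.

\subsection{Case A1: $c_\lambda=\sigma_\lambda$, both attained}

Let $\G=\R^+$. The even extension of $u\in\NL(\R^+)$ lies in $\NL(\R)$ and has twice the action of $u$, so $c_\lambda(\R^+)\ge s_\lambda/2$. The restriction of $\phi_\lambda$ to $\R^+$ solves \eqref{NLS} and has action $s_\lambda/2$. Hence both levels equal $s_\lambda/2$ and are attained.

\subsection{Case B1: $c_\lambda<\sigma_\lambda$, only $\sigma_\lambda$ attained}

Let $\G$ consist of three half-lines with a common vertex (compare \cite{ACFN,DDGS}), and let $u\in\SL(\G)$. By \eqref{first}, the three outgoing derivatives at the vertex have the same absolute value. Their sum is zero, so each of them is zero. By uniqueness for the Cauchy problem, $u$ consists of three copies of one element of $\SL(\R^+)$. Thus $J_\lambda(u)\ge\frac32s_\lambda$, with equality for three copies of $\phi_\lambda|_{\R^+}$. By \eqref{cS},
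\[
c_\lambda(\G)\le s_\lambda<\tfrac32s_\lambda=\sigma_\lambda(\G).
\]
The level $\sigma_\lambda(\G)$ is attained, while $c_\lambda(\G)$ is not, since a minimizer would be a solution.

\subsection{Cases A2 and B2: $c_\lambda\le\sigma_\lambda$, neither attained}

The next theorem gives A2 when $\sigma=s_\lambda$ and B2 when $\sigma>s_\lambda$, and so completes the proof of Theorem~\ref{main}.

\begin{theorem}
\label{gap}
For every $\sigma\in[s_\lambda,+\infty)$ there is a graph $\G\in\bf G$, with exactly one half-line, such that
\[
c_\lambda(\G)=s_\lambda,\qquad\sigma_\lambda(\G)=\sigma,
\]
and neither level is attained. Moreover, $\G$ carries a sequence of positive solutions whose actions tend to $\sigma$.
\end{theorem}

The building blocks of $\G$ are provided by the following lemma.

\begin{lemma}
\label{bundle}
Let $a>0$ and $0<T<D(a)$. Let $\BB$ consist of two vertices $\vv,\ww$ joined by $m$ edges of length $a$. If $m$ is large enough, then
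\begin{equation}
\label{key}
T\|u\|_{p,\BB}^2+\sqrt\lambda\,u(\vv)^2<Q(u,\BB)\qquad\text{for every }u\in H^1(\BB)\setminus\{0\}.
\end{equation}
In particular $S(\BB)\ge T$.
\end{lemma}

\begin{proof}
We may assume $Q(u,\BB)=1$. Let $h:=\max\{|u(\vv)|,|u(\ww)|\}$. Every edge contains both vertices, so summing \eqref{sup} over the edges gives $mh^2\le C_a$.

The function $z:=(|u|-h)^+$ vanishes at both ends of every edge. By \eqref{subadd},
\[
D(a)\|z\|_{p,\BB}^2\le\sum_eD(a)\|z\|_{p,e}^2\le Q(z,\BB)\le Q(u,\BB)=1 .
\]
Since $|u|\le z+h$, we obtain $\|u\|_{p,\BB}\le D(a)^{-1/2}+h(ma)^{1/p}$. The left-hand side of \eqref{key} is therefore at most
\[
T\Big(D(a)^{-1/2}+C_a^{1/2}a^{1/p}\,m^{\frac1p-\frac12}\Big)^2+\frac{\sqrt\lambda\,C_a}m .
\]
This bound does not depend on $u$ and, because $p>2$, it tends to $T/D(a)<1$ as $m\to\infty$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
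\draw (-3,0)--(0,0);
\node at (-3.3,0) {$\scriptstyle\infty$};
\node at (-1.6,0.3) {$\HH$};
\foreach \b in {-45,-15,15,45} \draw (0,0) to[bend left=\b] (2,0);
\foreach \b in {-55,-33,-11,11,33,55} \draw (2,0) to[bend left=\b] (4.4,0);
\foreach \b in {-63,-45,-27,-9,9,27,45,63} \draw (4.4,0) to[bend left=\b] (7,0);
\foreach \x/\k in {0/0,2/1,4.4/2,7/3}
{
\fill (\x,0) circle (2pt);
\node at (\x,-0.65) {$\vv_{\k}$};
}
\node at (1,1) {$\BB_1$};
\node at (3.2,1) {$\BB_2$};
\node at (5.7,1) {$\BB_3$};
\node at (7.7,0) {$\cdots$};
\end{tikzpicture}
\caption{A half-line followed by a chain of bundles, as in Theorem \ref{gap}.}
\label{fig}
\end{figure}

\begin{proof}[Proof of Theorem \ref{gap}]
Write $\sigma=\kappa T^\theta$, so that $T\ge S(\R)$. By Lemma \ref{lemD} there are lengths $a_1<a_2<\cdots$ with
\[
D(a_k)=T+\frac1k .
\]
Take vertices $\vv_0,\vv_1,\dots$ and, for each $k\ge1$, join $\vv_{k-1}$ to $\vv_k$ by a bundle $\BB_k$ of $m_k\ge2$ edges of length $a_k$. Choose $m_k$ so large that \eqref{key} holds on $\BB_k$ with $\vv=\vv_{k-1}$. Let $\KK:=\bigcup_k\BB_k$, and let $\G$ be obtained by attaching a half-line $\HH=[0,+\infty)$ to $\KK$ at $\vv_0$ (Figure \ref{fig}). Then $\G\in\bf G$.

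Summing \eqref{key} over the bundles and using \eqref{subadd}, we get for all $u\in H^1(\G)$
\begin{equation}
\label{chain}
T\|u\|_{p,\KK}^2\le Q(u,\KK)-\sqrt\lambda\,u(\vv_0)^2,\qquad\text{with strict inequality unless $u\equiv0$ on $\KK$.}
\end{equation}

\smallskip
\noindent{\em Step 1: $c_\lambda(\G)=s_\lambda$.}
Given $u\in H^1(\G)$, extend $u|_\HH$ to $\R$ by $u(\vv_0)e^{\sqrt\lambda x}$ for $x<0$. The added part contributes $\sqrt\lambda\,u(\vv_0)^2$ to $Q$, so
\[
S(\R)\|u\|_{p,\HH}^2\le Q(u,\HH)+\sqrt\lambda\,u(\vv_0)^2 .
\]
Adding \eqref{chain}, and using $T\ge S(\R)$ and \eqref{subadd}, we find $S(\R)\|u\|_p^2\le Q(u)$. Thus equality holds in \eqref{cS}.

\smallskip
\noindent{\em Step 2: $J_\lambda(u)>\sigma$ for every $u\in\SL(\G)$.}
By \eqref{first} we have $|u'|\le\sqrt\lambda\,|u|$ on $\HH$. If $u$ vanished on $\KK$, then $u(\vv_0)=0$ would force $u\equiv0$ on $\HH$ as well. Hence \eqref{chain} is strict for $u$.

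Multiplying the equation by $u$ and integrating over $\HH$, where $uu'\to0$ at infinity, gives
\[
\|u\|_{p,\HH}^p-Q(u,\HH)=u(\vv_0)\,(u|_\HH)'(0)\le\sqrt\lambda\,u(\vv_0)^2 .
\]
By \eqref{nehari} the left-hand side equals $Q(u,\KK)-\|u\|_{p,\KK}^p$. Therefore
\[
T\|u\|_{p,\KK}^2<Q(u,\KK)-\sqrt\lambda\,u(\vv_0)^2\le\|u\|_{p,\KK}^p .
\]
It follows that $\|u\|_p^{p-2}\ge\|u\|_{p,\KK}^{p-2}>T$, and so $J_\lambda(u)=\kappa\|u\|_p^p>\kappa T^\theta=\sigma$.

\smallskip
\noindent{\em Step 3: there are positive solutions with action tending to $\sigma$.}
Let $\delta$ be given by Theorem \ref{exist} with $a_0=a_1$. For all large $k$,
\[
D(a_k)=T+\frac1k<(1+\delta)T\le(1+\delta)S(\BB_k),
\]
so there is a positive solution $u_k$ with $J_\lambda(u_k)\le\kappa(T+1/k)^\theta$. By Step 2, $J_\lambda(u_k)\to\sigma$.

\smallskip
Steps 2 and 3 show that $\sigma_\lambda(\G)=\sigma$ and that this level is not attained. Nor is $c_\lambda(\G)$ attained: a minimizer would be a solution with action $s_\lambda\le\sigma$, which Step 2 excludes.
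\end{proof}

\end{document}
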